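\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\rel}[1]{\mathrel{#1}}

\title[Self-full ceers and uniform join without priority]{Self-full ceers and uniform join:\\ a proof without priority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Computably enumerable equivalence relation; self-full ceer;
computable reducibility; computably inseparable sets}
\subjclass[2020]{03D30, 03D45}

\begin{document}

\begin{abstract}
A computably enumerable equivalence relation (ceer) is self-full if each of
its computable self-reductions meets every equivalence class. Andrews,
Schweber and Sorbi showed by a priority construction that the uniform join of
two self-full ceers can fail to be self-full. We give a short proof of their
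theorem in which the two ceers are defined explicitly. It has no requirements
and no priority argument, and rests only on the computable inseparability of
the sets $\{i:\phi_i(i)=a\}$ for $a=0,1,2$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns \emph{self-fullness}, a finiteness property of computably
enumerable equivalence relations, or \emph{ceers}. Given equivalence relations
$R$ and $S$ on $\omega$, a \emph{reduction} of $R$ to $S$ is a total
computable function $g$ satisfying
\[
x\rel{R}y \iff g(x)\rel{S}g(y)
\]
for all $x,y$. A ceer $R$ is \emph{self-full} when the range of each reduction
of $R$ to $R$ meets all the $R$-classes. The \emph{uniform join} $R\oplus S$
consists of a copy of $R$ on the even numbers and a copy of $S$ on the odd
numbers, no even number being equivalent to an odd one.

The study of ceers under this reducibility goes back to Ershov~\cite{Ershov}
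and to Gao and Gerdes~\cite{GG}. Self-fullness was introduced by Andrews and
Sorbi~\cite{joinmeet}, who characterized it by meet-irreducibility in the
degrees of ceers. It was then used in the analysis of the first order theory
of these degrees~\cite{arithmetic}. Ceers with finitely many classes are
self-full. So are the \emph{dark} ceers, those with infinitely many classes
but with no infinite c.e.\ set of pairwise inequivalent numbers. Both of these
families are closed under $\oplus$, and \cite[Question~1]{joinmeet} asks
whether the family of all self-full ceers is closed as well.

Andrews, Schweber and Sorbi gave a negative answer in
\cite[Theorem~2.1]{selffull}, the main theorem of a paper which goes on to
study hereditarily self-full ceers. Their proof, the only earlier one we know
of, builds $X\oplus Y$ together with a non-surjective self-reduction $f$ by
finite injury. The strategy for a requirement has two cases and calls a
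four-step diagonalization module. Much of the verification goes into showing
that a collapse, once propagated along $f$, does no harm to other
requirements.

We reprove their theorem as Theorem~\ref{thm:main}, with $X$, $Y$ and $f$
given by explicit definitions. In place of diagonalization we consider the
graph in which two equivalence classes are joined when they are computably
inseparable. Every reduction preserves the edges of this graph. We make the
graph a disjoint union of finite cycles, and show that a self-reduction of $X$
or of $Y$ has to map each cycle onto itself. The argument extends at once to
joins of more than two ceers (Observation~\ref{obs:many}).

Several ingredients come from earlier work. From \cite{selffull} we take the
plan of constructing the join along with $f$. We also take the idea of a
witness whose $f$-orbit imitates that of a given element, until the witness is
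collapsed with that element or its orbit is sent permanently to the other
summand, and the use of finiteness in the latter case. Collapsing according to
the value of $\phi_i(i)$ is the mechanism of the halting jump of~\cite{GG},
and the resulting inseparability is used to constrain reductions
in~\cite[Theorem~2.4]{jumps}. Cycles of different lengths are a standard way
of labeling elements in computable structure theory; see for
instance~\cite{HKSS}. No result of these papers is needed below.

We write $[x]$ for the equivalence class of $x$. Disjoint sets $A,B$ are
\emph{inseparable} if every computable superset of $A$ meets $B$. If a
computable function with computable domain maps inseparable sets $A,B$ into
disjoint sets $A',B'$ respectively, then $A',B'$ are inseparable, as one sees
by taking preimages. The c.e.\ sets
\[
K_a=\{i:\phi_i(i){\downarrow}=a\}
\]
are pairwise inseparable. Indeed, let $a\ne b$, let $D\supseteq K_a$ be
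computable, and let $\phi_e$ take the value $b$ on $D$ and $a$ off $D$. Then
$e\notin D$ would give $e\in K_a\subseteq D$, so $e\in D\cap K_b$. Finally,
$K_{a,t}$ is the set of $i$ for which $\phi_i(i)$ halts with value $a$ in
fewer than $t$ steps. In particular $K_{a,0}=\emptyset$.

\section{A non-self-full join of two self-full ceers}

\begin{theorem}[Andrews, Schweber and Sorbi]\label{thm:main}
There exist two self-full ceers $X$, $Y$ whose uniform join $X\oplus Y$ is not
self-full.
\end{theorem}

\begin{proof}
We define a ceer $Z$ on a computable set of triples, a self-reduction $f$ of
$Z$, and a coloring of the $Z$-classes with two colors. The two colors will be
$X$ and $Y$.

\subsubsection*{Informal description}
The triples are arranged in towers of finite rings, and $f$ moves each ring
one step up its tower. Every edge of a ring has a witness for each
$i\in\omega$. The witness is collapsed to one end of the edge if $i\in K_0$
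and to the other end if $i\in K_1$, which makes the two ends inseparable.
Different towers have rings of different lengths, so a self-reduction of one
color can only move rings within their towers. The witnesses with $i\in K_2$
prevent even this, because their towers have only finitely many rings of the
color in question.

\subsection*{Construction:}
A \emph{point} is a triple $(n,j,t)$ of natural numbers with $n\ge 3$ and
$j<n$. The points with first coordinate $n$ form \emph{tower $n$}, and those
with given $n$ and $t$ form a \emph{ring}. Put
\[
f(n,j,t)=(n,j,t+1),\qquad (n,j,t)^+=(n,(j+1)\bmod n,t).
\]
Call $x$ and $x^+$ \emph{adjacent}. Under adjacency, each ring of tower $n$ is
a cycle of length $n$.

For a point $x=(n,j,t)$ and $i\in\omega$, let
$\langle x,i\rangle=2^n3^j5^t7^i$. This number determines $x$ and $i$, and is
greater than $n$. A point $z=(\langle x,i\rangle,k,s)$ has two
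\emph{parents},
\[
z^0=f^{(s)}(x)\qquad\text{and}\qquad z^1=f^{(s)}(x^+),
\]
where $f^{(s)}$ is the $s$th iterate of $f$. The parents are adjacent, depend
only on the ring of $z$, and lie in a tower with a smaller number. Points of
the remaining towers, such as tower $3$, have no parents.

For $a\in\{0,1\}$ and $i\in K_a$, we \emph{collapse} each point $z$ of each
tower $\langle x,i\rangle$ to its parent $z^a$. Let $Z$ be the equivalence
relation generated by these pairs $(z,z^a)$. It is c.e. All other towers are
called \emph{free}, as are their rings and points.

Define the \emph{height} $h(z)$ and the \emph{color} $c(z)\in\{0,1\}$ by
recursion on the number of the tower. If $z=(n,k,s)$ has no parents, let
$h(z)=s$ and $c(z)=0$. If $z=(\langle x,i\rangle,k,s)$, let
\[
h(z)=h(x)+s,\qquad
c(z)=\begin{cases}
1-c(x), &\text{if } i\in K_{2,s},\\
c(z^0), &\text{otherwise.}
\end{cases}
\]
Both functions are computable and constant on rings, and $h(f(z))=h(z)+1$.

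The \emph{witnesses} of a point $x$ are the points
$w_{x,i}=(\langle x,i\rangle,0,0)$. Each has parents $x$ and $x^+$, and has
the same height and color as $x$.

\subsection*{Verification:}
We first describe the $Z$-classes.

\begin{lemma}\label{lem:classes}
Each class $[z]$ contains exactly one free point, denoted $\nu(z)$. Height and
color are constant on classes. The map $f$ is a reduction of $Z$ to $Z$ whose
range misses the class of $(3,0,0)$.
\end{lemma}

\begin{proof}
A point which is not free is collapsed to exactly one of its parents. Start at
$z$ and follow these collapses. Tower numbers decrease, so we stop at a free
point $\nu(z)$; call the sequence so obtained the \emph{descent} of $z$. The
map $\nu$ fixes the free points and agrees on the two members of each
generating pair. Hence $z\rel{Z}z'$ if and only if $\nu(z)=\nu(z')$.

If a point $z$ of tower $\langle x,i\rangle$ is collapsed, then $i\notin K_2$.
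So $z$ has the height and color of $z^0$, which are also those of $z^1$.

Since $f$ preserves towers and $f(z)^a=f(z^a)$, we have
$\nu(f(z))=f(\nu(z))$. As $f$ is injective, it is a reduction. Its values have
positive height, whereas $h(3,0,0)=0$.
\end{proof}

The sets $c^{-1}(0)$ and $c^{-1}(1)$ are computable and $Z$-closed. They are
infinite: the first contains tower $3$, and the second contains almost all of
tower $\langle(3,0,0),i\rangle$ when $i\in K_2$. Number the points by a
computable bijection which gives the even numbers to color $0$ and the odd
numbers to color $1$. Then $Z$ becomes $X\oplus Y$, where $X$ and $Y$ are
computable copies of the restrictions of $Z$ to the two colors. By
Lemma~\ref{lem:classes}, $X\oplus Y$ is not self-full. It remains to show that
both restrictions are.

\begin{lemma}\label{lem:graph}
Let $x\neq y$ be free points. Then $[x]$ and $[y]$ are inseparable if and only
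if $x$ and $y$ are adjacent.
\end{lemma}

\begin{proof}
The computable function $i\mapsto w_{x,i}$ maps $K_0$ into $[x]$ and $K_1$
into $[x^+]$, so these two classes are inseparable.

Conversely, let $[x]$ and $[y]$ be inseparable. By symmetry, assume that the
tower number of $x$ is at least that of $y$. A \emph{path} is a sequence of
one or more points, each a parent of the preceding one. We can compute the
finite list of all paths starting at a given point, so the set
\[
D=\{z:\text{some path leads from $z$ to $x$}\}
\]
is computable. It contains $[x]$, and therefore contains some $z\in[y]$.

Compare a path from $z$ to $x$ with the descent of $z$, which ends at $y$. All
points of a ring have the same parents, and these parents share a ring. So the
two paths visit the same rings for as long as both continue. The descent
cannot be the shorter one, by our assumption on tower numbers. It cannot be
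the longer one, since the ring of $x$ is free. Thus the paths have equal
length, and as $x\ne y$ they take at least one step. Their next-to-last points
lie in one ring, whose two parents must be $x$ and $y$. Hence $x$ and $y$ are
adjacent.
\end{proof}

Now let $P$ be the set of points of one color, and let $g:P\to P$ be a
reduction of the restriction of $Z$ to $P$ to itself. For free $x\in P$, put
$G(x)=\nu(g(x))$. Then $G$ is an injective map from the set of free points of
$P$ to itself, and $h(G(x))=h(g(x))$.

\begin{lemma}\label{lem:towers}
$G$ maps each free ring in $P$ onto a ring of the same tower.
\end{lemma}

\begin{proof}
Let $x,y\in P$ be free and adjacent. Since $g$ maps $[x]$ into $[G(x)]$ and
$[y]$ into $[G(y)]$, two applications of Lemma~\ref{lem:graph} show that
$G(x)$ and $G(y)$ are adjacent. Being injective, $G$ therefore maps a free
ring of tower $n$ in $P$ onto a cycle of length $n$ in the adjacency graph.
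The only such cycles are the rings of tower $n$.
\end{proof}

\begin{lemma}\label{lem:heights}
$G$ preserves height.
\end{lemma}

\begin{proof}
Let $x\in P$ be free. All witnesses of $x$ lie in $P$, so the set
\[
\{i: h(g(w_{x,i}))=h(g(x))\}
\]
is computable. It contains $K_0$, because $w_{x,i}\rel{Z}x$ for $i\in K_0$.
Hence it contains some $i\in K_2$. For this $i$, tower $\langle x,i\rangle$ is
free, and the point $w=w_{x,i}$ satisfies
\[
h(w)=h(x)\qquad\text{and}\qquad h(G(w))=h(G(x)).
\]
By Lemma~\ref{lem:towers}, $G(w)$ lies in tower $\langle x,i\rangle$, where
all heights are at least $h(x)$. So $h(G(x))\ge h(x)$. As $x$ was arbitrary,
$G$ never lowers height.

Keep the same $x$ and $i$, and let $F$ be the set of points of $P$ in tower
$\langle x,i\rangle$. Since $i\in K_2$, almost all rings of this tower have
color $1-c(x)$, so $F$ is finite. By Lemma~\ref{lem:towers}, $G$ maps $F$
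injectively into $F$, so it permutes $F$ and leaves the sum of the heights
unchanged. As it lowers none of these heights, it preserves each of them. In
particular $h(G(x))=h(G(w))=h(w)=h(x)$.
\end{proof}

A ring is determined by its tower and its height. By Lemmas~\ref{lem:towers}
and~\ref{lem:heights}, $G$ maps every free ring in $P$ onto itself. Every
class in $P$ contains a free point, so the range of $g$ meets every class in
$P$. Thus $X$ and $Y$ are self-full.
\end{proof}

\section{Joins of more than two ceers}

With more colors, the same proof shows that self-fullness can be lost at the
last summand of an arbitrarily long join.

\begin{observation}\label{obs:many}
For each $m\ge 2$ there are ceers $X_0,\dots,X_{m-1}$ whose uniform join is
not self-full, although the uniform join of every nonempty proper subfamily is
self-full.
\end{observation}

\begin{proof}
Keep $Z$, $f$ and $h$, and use the colors $0,\dots,m-1$. Points without
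parents still have color $0$. For $z=(\langle x,i\rangle,k,s)$, let $c(z)=b$
if $b<m$ and $i\in K_{b+2,s}$, and let $c(z)=c(z^0)$ if there is no such $b$.
As before, color is constant on rings and on classes, the witnesses of a point
have its color, and each color is taken infinitely often. Let $X_b$ be a
computable copy of the restriction of $Z$ to color $b$. The join of all the
$X_b$ is a copy of $Z$, so it is not self-full.

The join of a nonempty proper subfamily is a copy of the restriction of $Z$ to
a union $P$ of colors which omits some color $b$. For $i\in K_{b+2}$, each
tower $\langle x,i\rangle$ is free and has only finitely many points in $P$.
So the proofs of Lemmas~\ref{lem:towers} and~\ref{lem:heights} apply to $P$,
with $K_{b+2}$ in place of $K_2$, and this join is self-full.
\end{proof}

\end{document}
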